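\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\sO}{\mathsf{O}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sm}{\mathsf{m}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\mf}{\mathfrak}
\newcommand{\la}{\langle}
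\newcommand{\ra}{\rangle}
\newcommand{\Freg}{F^{\mathrm{reg}}}
\newcommand{\Oh}{\widehat{\sO}}
\newcommand{\Rh}{\widehat{\sR}}
\newcommand{\Ob}{\overline{\sO}}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\title{Fusion potentials and torsion primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\setcounter{tocdepth}{1}

\begin{abstract}
Gepner conjectured that the fusion ideal of a simple, simply connected group $G$ is generated by the partial derivatives of a single polynomial in the fundamental characters. Such potentials are known in types $A$ and $C$. For every $G$ of rank at least three we determine the subrings of $\Q$ over which the conjecture is true. We construct a potential at every level once the torsion primes of $G$ are inverted. We also show that each of these primes must be inverted, even if arbitrarily many variables are allowed. For $E_8$ at levels prime to $30$ we obtain potentials over $\Z$.
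\end{abstract}

\maketitle

\tableofcontents

The fusion ring of a simple, simply connected group $G$ at level $k$ records the products of positive energy representations of its loop group. It is a quotient of the representation ring $\Z[\chi_1,\dots,\chi_r]$. For $G=SL_n$, Gepner~\cite{Gep} found that the relations are the partial derivatives of one polynomial, the \emph{fusion potential}, whose leading term gives the relations in the cohomology of a Grassmannian. He conjectured that a potential exists in general. We use the formulation over $\Z$ given by Braun~\cite[Section 3.4.1]{Bra}, who assumed it in his computation of the twisted $K$-theory of $G$.

Potentials for the symplectic groups were found in~\cite{GS,BMRS}, and complete proofs over $\Z$ in types $A$ and $C$ were given by Bouwknegt and Ridout~\cite{BR}. They also showed that the natural analogs of these potentials fail in all other types, because they have too many critical points. For the remaining groups there are abstract potentials over fields of characteristic zero~\cite{DZ,Aha}, and there are presentations of the fusion ideal which do not come from a potential~\cite{BK,Dou1,Dou2}. Andersen~\cite{And} proved that the fusion rings of rank two are complete intersections.

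This article determines the coefficients needed for a potential to exist. Let $d_G$ be the Dynkin index of $G$, whose prime divisors are the torsion primes of $G$. Suppose that $r\geq3$. We prove that at every level the fusion ideal over $\Z[1/d_G]$ is generated by the partial derivatives of a polynomial in $\chi_1,\dots,\chi_r$. Thus Gepner's conjecture holds for the spin groups over $\Z[1/2]$, for $F_4$, $E_6$, $E_7$ over $\Z[1/6]$, and for $E_8$ over $\Z[1/30]$. These rings are optimal. If $p\mid d_G$ and a high power of $p$ divides $k+h^\vee$, then the fusion ring localized at $p$ is not the Jacobi ring of any potential, in any number of variables. For $E_8$ we show in addition that the conjecture holds over $\Z$ when $k$ is prime to $30$.

Our starting point is an idea of Appel, Egilmez, Hogancamp and Lauda~\cite{AEHL}. They study a Koszul complex for the cohomology of a Grassmannian, whose relations are divided differences of $x_1^N$. A triangular matrix of divided differences makes its odd generators invariant, and the same matrix identifies them with the invariant $1$-forms in Solomon's theorem~\cite{Sol}. In Section~\ref{s:solomon} we construct a matrix of this kind on the maximal torus of $G$. It exhibits local generators of the fusion ideal as the coefficients of a $1$-form. Two questions remain: whether this form can be chosen closed, and whether its other zeros can be removed.

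The second question is answered in Section~\ref{s:jacobian} by a general theorem. In at least three variables, an ideal $I$ with finite quotient over $\Z[1/d]$ is a Jacobian ideal as soon as it is one modulo $I^2$. This is an analog for gradients of the theorems of Mohan Kumar~\cite{MK} and Mandal~\cite{Man} on lifting generators of $I/I^2$. In Section~\ref{s:existence} we apply it to the candidate potentials rejected in~\cite{BR}. The first question is the source of the torsion primes. In Section~\ref{s:torsion} we attach a constant in $\Fp$ to a closed form and show that it is preserved by the Cartier operator. The constant is nonzero if the form generates the fusion ideal, but after enough steps it becomes a Dynkin index.

Finally, we indicate what is left open. For $G_2$ we obtain only a potential in three variables over $\Z[1/2]$, and we do not decide whether $2$ must be inverted. For a fixed group with $d_G>1$ we do not determine the exact set of levels at which a potential exists over $\Z$.

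\section{The fusion ring}

\subsection{The definition}\label{ss:def}

Let $G$ be a simple, simply connected complex group of rank $r$, with maximal torus $T$, Weyl group $W$, weight lattice $P$ and coroot lattice $Q^\vee=\Hom(P,\Z)$. We write $\alpha_i$ for the simple roots, $\omega_i$ for the fundamental weights, $\rho$ for their sum, and $h^\vee$ for the dual Coxeter number. Let $\sB\in P\otimes P$ be the invariant form on $Q^\vee$ with $\sB(\alpha^\vee,\alpha^\vee)=2$ for long roots $\alpha$. It defines a map $\nu\colon Q^\vee\to P$, whose image $M$ is the lattice spanned by the long roots.

Set $\sO=\Z[P]$ and $\sR=\sO^W$. A $1$-form on $T$ is an element of $\sO\otimes P$, with $de^\lambda=e^\lambda\otimes\lambda$. For $\beta\in Q^\vee$ set $D_\beta f=\la df,\beta\ra$. The Weyl denominator and the top divided difference operator are
\[
\delta=\sum_{w\in W}(-1)^{\ell(w)}e^{w\rho},\qquad
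\partial_{w_0}f=\delta^{-1}\sum_{w\in W}(-1)^{\ell(w)}w(e^\rho f).
\]
The operator $\partial_{w_0}\colon\sO\to\sR$ is $\sR$-linear and sends $e^\lambda$, for $\lambda$ dominant, to the irreducible character $\chi_\lambda$. We write $\psi^N$ for the Adams operation $e^\lambda\mapsto e^{N\lambda}$.

Fix a level $k\geq1$ and put $N=k+h^\vee$. Let $J\subset\sO$ be the ideal generated by the elements
\[
y_\beta=e^{N\nu\beta}-1,\qquad\beta\in Q^\vee .
\]
It is the ideal of a finite subgroup $F\subset T$ of order $N^r|P/M|$. Let $\Freg$ be the set of $t\in F$ with $\delta(t)\neq0$. The \emph{fusion ideal} and the \emph{fusion ring} are
\[
I=\{f\in\sR\mid f\text{ vanishes on }\Freg\},\qquad \sA=\sR/I .
\]
Note that $\delta I\subset J$. We will use the following standard facts.

\begin{itemize}
\item The ring $\sR$ is a polynomial ring in the fundamental characters $\chi_j$. It is also a polynomial ring in the orbit sums $\sm_j=\sum_{\mu\in W\omega_j}e^\mu$, and $\det(d\sm_1,\dots,d\sm_r)=\pm\delta$ in a basis of $P$; see \cite[Chapter VI, \S3]{Bou}.

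\item The ring $\sA$ is free of finite rank over $\Z$. By the Verlinde formula~\cite{Bea}, the functional
\begin{equation}\label{eq:tau}
\tau(a)=\frac1{|F|}\sum_{t\in\Freg/W}\delta(t)\delta(t^{-1})a(t)
\end{equation}
is integer valued on $\sA$, and the pairing $\tau(ab)$ is unimodular.

\item For $f=\sum c_\lambda e^\lambda\in\sR$, the tensor $\sum c_\lambda\,\lambda\otimes\lambda$ is an integer multiple of $\sB$. This integer is the \emph{Dynkin index} of $f$. The greatest common divisor $d_G$ of all indices is the index of a fundamental representation, as follows~\cite[Section 2]{LS}.
\[
\begin{array}{|c|c|c|c|c|c|c|c|c|}
\hline
G& A_r,\ C_r& B_r\ (r\geq3)& D_r\ (r\geq4)& G_2&F_4&E_6&E_7&E_8\\ \hline
d_G&1&2&2&2&6&6&12&60\\ \hline
\text{representation}&\text{vector}&\text{vector}&\text{vector}&7&26&27&56&248\\ \hline
\end{array}
\]
\end{itemize}

\subsection{Potentials}

\begin{definition}
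Let $\Lambda\subset\Q$ be a subring. A \emph{potential over $\Lambda$} is a polynomial $V\in\Q[x_1,\dots,x_n]$ whose partial derivatives lie in $\Lambda[x_1,\dots,x_n]$. They generate the \emph{Jacobian ideal} $\Jac(V)$, and the quotient by it is the \emph{Jacobi ring} of $V$. A \emph{fusion potential over $\Lambda$} is a potential $V\in\sR\otimes\Q$ with $\Jac(V)=I\otimes\Lambda$.
\end{definition}

These notions are unchanged by a polynomial change of coordinates over $\Lambda$. In particular we may use the $\sm_j$ in place of the $\chi_j$.

\begin{example}\label{ex:AC}
In types $A$ and $C$ let $\chi$ be the character of the vector representation. Then $\psi^N(\chi)/N$ is a fusion potential over $\Z$; see \cite[Section 3]{BR}.
\end{example}

\subsection{Main result}

\begin{theorem}\label{thm:main}
Let $G$ have rank at least three and let $\Lambda\subset\Q$ be a subring. The following are equivalent.
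\begin{enumerate}[(i)]
\item The integer $d_G$ is invertible in $\Lambda$.
\item At every level there is a fusion potential over $\Lambda$.
\item At every level $\sA\otimes\Lambda$ is isomorphic to the Jacobi ring of a potential over $\Lambda$, in some number of variables.
\end{enumerate}
\end{theorem}

The implication (ii)$\Rightarrow$(iii) is trivial. We prove (i)$\Rightarrow$(ii) in Theorem~\ref{thm:exist}. If (i) fails, then $\Lambda\subset\Z_{(p)}$ for some $p\mid d_G$, and (iii) fails by Theorem~\ref{thm:obstruction}. In view of Example~\ref{ex:AC}, we assume from now on that $d_G>1$.

\section{Solomon's forms and the fusion ideal}\label{s:solomon}

\subsection{A triangular matrix of divided differences}

Since $G$ is not of type $A_1$ or $C_r$, every root is primitive in $P$. Choose $\beta_i\in Q^\vee$ with $\la\alpha_i,\beta_i\ra=1$. The following is our counterpart of the triangular matrices in \cite[Section 4]{AEHL}.

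\begin{proposition}\label{prop:triangular}
If the fundamental weights are ordered by height, the matrix
\[
\bigl[\,\partial_{w_0}(e^{-\omega_i}D_{\beta_i}\sm_j)\,\bigr]_{i,j=1}^r
\]
over $\sR$ is unitriangular.
\end{proposition}

\begin{proof}
The $(i,j)$ entry is $\sum_{\mu\in W\omega_j}\la\mu,\beta_i\ra\,\partial_{w_0}(e^{\mu-\omega_i})$. A nonzero term is a multiple of $\chi_\lambda$, where $\lambda$ is dominant and, for some $w\in W$,
\[
\lambda+\rho=w\mu+w(\rho-\omega_i)\leq\omega_j+\rho-\omega_i .
\]
The inequality holds because $\omega_j$ and $\rho-\omega_i$ are dominant. Hence the height of $\omega_j$ is at least that of $\omega_i$, and equality forces $\lambda=0$ and $i=j$. In that case $w\mu=\omega_i$ and $w$ fixes $\rho-\omega_i$, so $w\in\{1,s_i\}$. The diagonal entry is therefore $\la\omega_i,\beta_i\ra-\la\omega_i-\alpha_i,\beta_i\ra=1$.
\end{proof}

The maps $f\mapsto\partial_{w_0}(e^{-\omega_i}D_{\beta_i}f)$ are derivations of $\sR$, and the proposition says that they form a basis of all derivations. Inverting the matrix gives the following.

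\begin{corollary}\label{cor:dual}
There are $\varphi_1,\dots,\varphi_r\in\sO\otimes Q^\vee$ such that
\[
\partial f/\partial\sm_i=\partial_{w_0}\la df,\varphi_i\ra\qquad\text{for all }f\in\sR\otimes\Q .
\]
In particular, $V\in\sR\otimes\Q$ is a potential over $\Lambda$ whenever the form $dV$ on $T$ has coefficients in $\Lambda$.\qed
\end{corollary}

\begin{remark}
This is a split version of Solomon's theorem for $1$-forms on $T$. For invariant forms on $T$ see also~\cite{BZ}. The dominance argument is of the kind used by Steinberg~\cite{Ste}.
\end{remark}

\subsection{Local generators}

Write $\varphi_i=\sum_s a_{is}\otimes\beta_{is}$, and define
\begin{equation}\label{eq:fv}
f_i=\partial_{w_0}\Bigl(\sum_s a_{is}\,y_{\beta_{is}}\Bigr),\qquad
v_i=\delta^{-1}\sum_{w\in W}(-1)^{\ell(w)}w(e^\rho\varphi_i).
\end{equation}
The $v_i$ are rational vector fields on $T$. By Corollary~\ref{cor:dual} they are dual to the forms $d\sm_j$, so $\det(v_1,\dots,v_r)=\pm\delta^{-1}$. Since $\delta f_i\in J$, we have $f_i\in I$. At a point $t\in F$ we have $y_\beta(t)=0$ and $dy_\beta(t)=N\nu\beta$. Therefore
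\begin{equation}\label{eq:jac}
df_i(t)=N\nu\bigl(v_i(t)\bigr),\qquad
\det\Bigl[\frac{\partial f_i}{\partial\sm_j}(t)\Bigr]=\pm\frac{|F|}{\delta(t)^2}
\qquad(t\in\Freg).
\end{equation}

We use the numerical criterion of Wiles and Lenstra \cite[Criterion I]{dSRS}. Let $\cO$ be a complete discrete valuation ring and $\sA'$ a finite flat local $\cO$-algebra. Let $\sA'\to\cO$ be an $\cO$-algebra map with kernel $\mf p$, and suppose that the image $\mf c\subset\cO$ of the annihilator of $\mf p$ is nonzero. Then the length of $\mf p/\mf p^2$ is at least the length of $\cO/\mf c$, and equality implies that $\sA'$ is a complete intersection.

\begin{proposition}\label{prop:local}
We have $I=(f_1,\dots,f_r)+I^2$.
\end{proposition}

\begin{proof}
Let $\cO$ be the ring of integers of a finite extension of $\Q_p$ containing the values of all characters of $F$. Let $\sA'$ be a local factor of $\sA\otimes\cO$, and choose $t\in\Freg$ such that evaluation at $t$ factors through $\sA'$.

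The annihilator of $\mf p$ consists of those multiples $c\,\mathbf 1_t$ of the characteristic function of $Wt$ which lie in $\sA\otimes\cO$. By unimodularity of \eqref{eq:tau}, this holds exactly when $c\,\delta(t)^2/|F|\in\cO$. Thus $\mf c$ is generated by $|F|/\delta(t)^2$.

The module $\mf p/\mf p^2$ is the quotient of $\cO^r$ by the gradients at $t$ of the elements of $I$. By \eqref{eq:jac} its length is at most that of $\cO/\mf c$. So the two lengths agree, $\sA'$ is a complete intersection, and the gradients of the $f_i$ already span those of $I$.

It follows that $I\otimes\cO$ has $r$ generators at the maximal ideal of $\sA'$. The matrix expressing the $f_i$ in these generators has unit determinant at $t$, so it is invertible over the local ring. Hence the $f_i$ generate $I$ locally at every maximal ideal containing $I$.
\end{proof}

\begin{corollary}\label{cor:criterion}
Let $V\in\sR\otimes\Q$ be such that $dV$ has coefficients in $\Lambda$. Suppose that each $t\in\Freg$ is a critical point of $V$ on $T$ with Hessian $Nc(t)\sB$, where $c(t)$ is a unit in the integral closure of $\Lambda$ in $\mathbb C$. Then $V$ is a potential over $\Lambda$, and $I=\Jac(V)+I^2$ over $\Lambda$.
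\end{corollary}

\begin{proof}
The $\sm_j$ are local coordinates at regular points, so the partial derivatives of $V$ lie in $I\otimes\Lambda$. Their Jacobian determinant at $t$ is $\pm c(t)^r|F|/\delta(t)^2$. Express them modulo $I^2$ in terms of the $f_i$. By \eqref{eq:jac}, the determinant of the resulting matrix is an element of $\sA\otimes\Lambda$ with values $\pm c(t)^r$. It is therefore a unit.
\end{proof}

\section{Jacobian ideals}\label{s:jacobian}

\subsection{Main result}

In this section $\Lambda=\Z[1/d]$ for some $d\geq1$, and $I$ is any ideal of $\Lambda[x_1,\dots,x_n]$ whose quotient is finite over $\Lambda$. Write $Z\subset\Aff^n=\Aff^n_\Lambda$ for its zero locus. We call a potential $V$ over $\Lambda$ \emph{admissible} if $I=\Jac(V)+I^2$.

\begin{theorem}\label{thm:jacobian}
Let $n\geq3$. If there is an admissible potential, then there is a potential $V$ over $\Lambda$ with $\Jac(V)=I$.
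\end{theorem}

The proof is carried out in \ref{ss:prelim}--\ref{ss:pf-jacobian}. It sends the unwanted critical points to infinity by two affine modifications, in the sense of~\cite{KZ}.

\subsection{Preliminaries}\label{ss:prelim}

Write $\crit(V)$ for the zero locus of $\Jac(V)$, including points of all characteristics. If $V$ is admissible, then $\Jac(V)=I$ near $Z$ by Nakayama's lemma. So $\crit(V)$ is the disjoint union of $Z$ and a closed set, whose points we call \emph{extra}. Our aim is to have no extra points.

Admissibility is preserved if the partial derivatives are changed by elements of $I^2$. For instance, we may add to $V$ an element of $I^3$, or a primitive $\int q(x_i)\,dx_i$ with $q\in I^2\cap\Lambda[x_i]$. Note that $I$ contains a monic polynomial in each variable.

\begin{lemma}\label{lem:avoid}
Let $\mf j$ be an ideal of a ring, and let $\xi_1,\dots,\xi_s$ be points outside its zero locus, none in the closure of another. Let $w,w_0$ be functions with $w_0(\xi_i)\neq0$ for all $i$, and let $b\geq1$. Then there is $u\in\mf j$ such that $w+w_0u^b$ vanishes at no $\xi_i$.
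\end{lemma}

\begin{proof}
Choose $u_i\in\mf j$ vanishing at $\xi_j$ exactly when $j\neq i$. Let $u$ be the sum of those $u_i$ for which $w(\xi_i)=0$.
\end{proof}

\begin{lemma}\label{lem:modify}
Let $V$ be admissible, and let $\pi\colon\Aff^n\to\Aff^{n-1}$ forget the coordinate $x_i$. Let $K_0,K_1\subset\Aff^{n-1}$ be disjoint closed sets with $\pi(Z)\subset K_1$. There is a function $h$ on $\Aff^{n-1}$ with $h=0$ on $K_0$, $h=1$ on $K_1$ and $h-1\in I^3$. The substitution $\phi\colon x_i\mapsto h^2x_i$ has the following properties.
\begin{enumerate}[(i)]
\item The potential $V\circ\phi$ is admissible.
\item The map $\phi$ is an automorphism of $\{h\neq0\}$ which fixes $Z$.
\item At the points of $\{h=0\}$ we have $d(V\circ\phi)=\pi^*d(V|_{x_i=0})$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $\pi(Z)$ is closed, and is cut out by the elements of $I$ which do not involve $x_i$. So $h$ exists by the Chinese remainder theorem. The form $\phi^*dV$ has coefficients in $\Lambda$. It is congruent to $dV$ modulo $I^2$, since $\phi$ is the identity modulo $I^3$. This gives (i). Statement (ii) is clear, and (iii) holds because $h^2x_i$ and its differential vanish where $h=0$.
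\end{proof}

\subsection{Clearing a hyperplane}

Write $y=x_n$, $Y=\{y=0\}$ and $U=V|_Y$. After translating $y$ by an integer, we may fix a monic $q(y)\in I$ with $q(0)\neq0$. In particular $Z\cap Y$ has no point of characteristic zero.

\begin{lemma}\label{lem:hyperplane}
There is an admissible $V$ with no extra points on $Y$, such that $\crit(U)$ has finite fibers over $\Spec\Lambda$.
\end{lemma}

\begin{proof}
Write $x=x_1$ and $z=(x_2,\dots,x_{n-1})$. Start with any admissible potential and add
\[
\sum_{i<n}\int q_i(x_i)\,dx_i+q(y)^3u_0(x,z),
\]
where the $q_i\in I^2$ are monic of large degree and $u_0$ has degree at most two. Then $\partial_iU$ is a power of $x_i$ plus terms of lower total degree. Hence
\[
\Gamma=\crit(U)\subset\Aff^{n-1}\qquad\text{and}\qquad\Gamma_1=\crit(U|_{x=0})\subset\Aff^{n-2}
\]
are finite over $\Lambda$.

Choose the quadratic part of $u_0$ so that $\partial_1\partial_2U\neq0$. The equation $\partial_2U(x,z)=\partial_2U(0,z)$ then defines a proper closed subset $E\subset\Aff^{n-1}_\Q$, which does not depend on the linear part of $u_0$. The image of $E$ under the gradient map of $U$ is not dense. So we can choose the linear part in such a way that $\Gamma_\Q$ misses $E$. In particular, no point $(x,z)\in\Gamma$ of characteristic zero has $z\in\Gamma_1$.

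Let $\pi_1$ forget $x$, and put $K_1=\pi_1(Z)\cup(\Gamma_1\times\{0\})$. Regarding $\Gamma$ as a subset of $Y$, we have shown that $\Gamma\cap\pi_1^{-1}(K_1)$ has no point of characteristic zero. It is therefore a finite set of closed points.

Adding $yu$ to $V$, with $u\in I^3$, preserves $U$ and adds $u$ to $\partial_yV$ along $Y$. By Lemma~\ref{lem:avoid} we can make $\partial_yV$ nonzero at every point of $\Gamma\cap\pi_1^{-1}(K_1)$ outside $Z$, and at one closed point of each component of $\Gamma$ not contained in $Z$. The extra points on $Y$ now form a finite set of closed points, whose image $K_0$ under $\pi_1$ is disjoint from $K_1$.

Apply Lemma~\ref{lem:modify} in the direction $x$. The map $\phi$ preserves $Y$. On $Y\cap\{h=0\}$ the differential of $U\circ\phi$ is that of $U|_{x=0}$, which is nonzero there because $h=1$ on $\Gamma_1\times\{0\}$. Thus $\crit(U\circ\phi)\cong\Gamma\cap\{h\neq0\}$. Since $h$ vanishes at all the extra points of $V$ on $Y$, the potential $V\circ\phi$ has no extra points on $Y$.
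\end{proof}

\subsection{Clearing a cylinder}

Take $V$ as in Lemma~\ref{lem:hyperplane}, and let $\pi$ forget $y$. Put
\[
K=\pi(Z)\cup\crit(U)\subset\Aff^{n-1},\qquad S=\pi^{-1}(K),
\]
with their reduced structures. The closed set $K$ has finite fibers over $\Spec\Lambda$. After an integral linear change of $x_1,\dots,x_{n-1}$, we may assume that $x_2$ is injective on $K(\overline\Q)$. We can then choose an integer $b\geq1$ and $g\in\Lambda[x_2]$ such that, over $\Lambda[1/b]$, the function $x_2$ identifies $K$ with $\{g=0\}\subset\Aff^1$ and $g'$ is invertible on $K$.

\begin{lemma}\label{lem:cylinder}
Without changing $U$, we can arrange that $V$ has no extra points on $S$ and that $\partial_1V$ is monic in $y$.
\end{lemma}

\begin{proof}
We only add elements of $\mf j=y^2I^3$ to $V$. This changes neither $U$ nor $dV$ along $Y$. So it suffices to remove the critical points on $S^\circ=S\setminus(Z\cup Y)$, which is the locus in $S$ where $\mf j$ does not vanish.

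We first treat the fibers of $S^\circ$ over the primes dividing $b$. They form a finite union of curves. On these fibers, adding $x_iu^b$ with $u\in\mf j$ adds $u^b$ to $\partial_iV$ and preserves the other derivatives. By Lemma~\ref{lem:avoid} we can make $\partial_2V$ nonzero at the generic points of the curves, so that it vanishes only on a finite set $\Xi$ of closed points. We can then make $\partial_1V$ nonzero on $\Xi$.

Next choose a monic $\vartheta\in\mf j\cap\Lambda[y]$ which vanishes on $\Xi$, and add $x_1\vartheta^e$ with $e$ large. This preserves $\partial_2V$, preserves $\partial_1V$ on $\Xi$, and makes $\partial_1V$ monic in $y$.

It remains to work over $\Lambda[1/b]$. From now on we only add elements of $b\,\mf j_0$, where $\mf j_0=\mf j\cap\Lambda[x_2,y]$. They affect neither $\partial_1V$ nor the fibers already treated. Over $\Lambda[1/b]$, the surface $S$ embeds in the $(x_2,y)$-plane and contains $Z$, so $\mf j_0$ has no zero on $S^\circ$. Let
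\[
D=S^\circ[1/b]\cap\{\partial_1V=0\}.
\]
Since $\partial_1V$ is monic in $y$, this is a curve whose generic points have characteristic zero.

Choose $f\in\mf j_0$ which is nonzero at these generic points. For all but finitely many integers $a$, the derivative $\partial_y\bigl((y-a)f\bigr)$ is also nonzero at them. After adding a suitable integer multiple of $b(y-a)f$, the function $\partial_yV$ vanishes on $D$ only at a finite set $\Xi'$ of closed points.

Finally add $b\,g(x_2)u$ with $u\in\mf j_0$. On $S[1/b]$ this preserves $\partial_yV$ and adds $bg'u$ to $\partial_2V$. By Lemma~\ref{lem:avoid} we can make $\partial_2V$ nonzero on $\Xi'$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:jacobian}}\label{ss:pf-jacobian}

Take $V$ as in Lemma~\ref{lem:cylinder}. Since $\Jac(V)$ contains a polynomial monic in $y$, the image $K_0$ of the extra points under $\pi$ is closed. It is disjoint from $K$. Apply Lemma~\ref{lem:modify} in the direction $y$, with $K_1=K$. On $\{h\neq0\}$ the critical locus of $V\circ\phi$ is $Z$. On $\{h=0\}$ its differential is $\pi^*dU$, which is nowhere zero because $h=1$ on $\crit(U)$. So $V\circ\phi$ is admissible and has no extra points, and its Jacobian ideal is $I$.\qed

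\section{Existence of fusion potentials}\label{s:existence}

\subsection{Away from the torsion primes}

We return to the fusion ideal $I\subset\sR$. Let $\chi=\sum c_\mu e^\mu$ be the character of the representation of index $d_G$ listed in \ref{ss:def}, and put
\[
V_0=\psi^N(\chi)/N .
\]
Up to a constant, this is one of the candidates studied in \cite[Section 2.3]{BR}.

\begin{lemma}\label{lem:V0}
The polynomial $V_0$ is an admissible potential over $\Z[1/d_G]$.
\end{lemma}

\begin{proof}
The form $dV_0=\sum c_\mu e^{N\mu}\otimes\mu$ is integral. Let $t\in F$ and $s=t^N$. Every long root takes the value $1$ on $s$, so $s$ is fixed by the group $W_0$ generated by the reflections in long roots. This group is $W$ in the simply laced case, and has type $D_r$, $D_4$, $A_2$ for $G=B_r$, $F_4$, $G_2$ respectively. In all cases it acts absolutely irreducibly on $P\otimes\Q$. It follows that
\[
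dV_0(t)=\sum c_\mu e^\mu(s)\,\mu=0,\qquad
\sum c_\mu e^\mu(s)\,\mu\otimes\mu=c(t)\,\sB
\]
for some scalar $c(t)$. The Hessian of $V_0$ at $t$ is $Nc(t)\sB$.

The nonzero weights of $\chi$ form a single $W$-orbit. Taking traces, we see that $c(t)$ is $d_G$ times the average of $e^\mu(s)$ over this orbit. In types $B$, $D$, $E$ these weights are all congruent modulo $M$, so $c(t)$ is $d_G$ times a root of unity. For $F_4$ and $G_2$ they are equally distributed among the nonzero classes of $P/M$, which is $(\Z/2)^2$ and $\Z/3$ respectively. Then $c(t)\in\{6,-2\}$ for $F_4$ and $c(t)\in\{2,-1\}$ for $G_2$. In every case Corollary~\ref{cor:criterion} applies.
\end{proof}

\begin{theorem}\label{thm:exist}
If $r\geq3$, there is a fusion potential over $\Z[1/d_G]$ at every level. For $G_2$, the ring $\sA[1/2]$ is at every level the Jacobi ring of a potential in three variables over $\Z[1/2]$.
\end{theorem}

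\begin{proof}
Apply Theorem~\ref{thm:jacobian} to $V_0$. For $G_2$, apply it to the ideal $(I,z)\subset\sR[z]$ and the admissible potential $V_0+z^2/2$.
\end{proof}

\subsection{Integral potentials for $E_8$}

\begin{theorem}\label{thm:E8}
For $E_8$ at level $k$ there is a fusion potential over $\Z[1/\gcd(k,30)]$. In particular, there is one over $\Z$ whenever $k$ is prime to $30$.
\end{theorem}

\begin{proof}
Here $\nu$ identifies $Q^\vee$ with $P$, and $\sB$ becomes an even form $(\,,)$ on $P$. The elements
\[
g_{ij}=(d\sm_i,d\sm_j)=\sum_{\mu\in W\omega_i,\ \mu'\in W\omega_j}(\mu,\mu')\,e^{\mu+\mu'}
\]
lie in $\sR$, and $g_{ii}\in2\sR$. So $V_1=\frac12\sum_{i,j}g_{ij}f_if_j$ lies in $I^2$. By \eqref{eq:jac}, its Hessian at $t\in\Freg$ is
\[
N^2\sum_{i,j}g_{ij}\,\nu v_i\otimes\nu v_j=N^2\sB,
\]
because the $v_i$ are dual to the $d\sm_i$. The Hessian of $V_0$ is $60N\sB$. Choose integers $a,b$ with $60a+Nb=\gcd(60,N)$. Since $N=k+30$, this number has the same prime divisors as $\gcd(k,30)$. By Corollary~\ref{cor:criterion}, $aV_0+bV_1$ is admissible over $\Z[1/\gcd(k,30)]$, and Theorem~\ref{thm:jacobian} applies.
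\end{proof}

\section{Torsion primes}\label{s:torsion}

\subsection{Main result}

Throughout this section $r\geq3$, the prime $p$ divides $d_G$, and $p^m$ is the exact power of $p$ dividing $N$.

\begin{theorem}\label{thm:obstruction}
There is an integer $m_0$, depending only on $G$ and $p$, such that for $m\geq m_0$ the ring $\sA\otimes\Z_{(p)}$ is not isomorphic to the Jacobi ring of any potential over $\Z_{(p)}$, in any number of variables.
\end{theorem}

The proof is carried out in \ref{ss:lattice}--\ref{ss:pf-obstruction}. The words ``for $m$ large'' will always refer to a bound depending only on $G$ and $p$.

\subsection{The weight lattice modulo $p$}\label{ss:lattice}

\begin{lemma}\label{lem:perm}\hfill
\begin{enumerate}[(i)]
\item Every $W$-equivariant endomorphism of $P/pP$ is a scalar.
\item The module $P/pP$ is not a direct summand of a permutation $\Fp W$-module.
\end{enumerate}
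\end{lemma}

\begin{proof}
An equivariant endomorphism commutes with each operator $1-s_\alpha=\la\,\cdot\,,\alpha^\vee\ra\alpha$. Roots and coroots are nonzero modulo $p$, so every coroot is an eigenvector of its transpose. The simple coroots form a basis, and their sum is a coroot. Hence all the eigenvalues are equal, which proves (i).

Suppose that (ii) fails. Transitive permutation modules of a $p$-group over $\Fp$ are indecomposable. By the Krull--Schmidt theorem, every $p$-subgroup of $W$ then permutes some basis of $P/pP$.

Let $p=2$. There are mutually orthogonal roots whose coroots are distinct modulo $2Q^\vee$ and have sum in $2Q^\vee$. In type $B_r$ take $e_1+e_2$, $e_1-e_2$, $e_3$. In the other types take $e_1\pm e_2$, $e_3\pm e_4$ in a subsystem of type $D_4$ consisting of long roots. These four coroots are distinct modulo $2Q^\vee$ because $Q^\vee$ is an even lattice.

The corresponding reflections generate a $2$-group. Each $1-s_\alpha$ has rank one, so $s_\alpha$ acts on a permuted basis as a transposition, and $\alpha^\vee$ is the sum of the two corresponding coordinate functions. Distinct commuting transpositions are disjoint. So the coroots are linearly independent modulo $2$, a contradiction.

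Let $p$ be odd and $G\neq E_7$. No exponent of $W$ is divisible by $p$, so a power of a Coxeter element gives $w$ of order $p$ with $1+w+\dots+w^{p-1}=0$ on $P$. Then $w$ has no free orbit on a permuted basis, so it acts trivially on $P/pP$. This is impossible, since $(1-w)P$ has index $p^{r/(p-1)}<p^r$.

Finally let $G=E_7$ and $p=3$, and take the element $w$ just used for the subsystem $E_6$. The operator $1+w+w^2$ has rank one on $P$. So $w$ has at most one free orbit on a permuted basis, and $1-w$ has rank at most two on $P/3P$. But it has rank three on the weight lattice of $E_6$ modulo $3$, which is a quotient of $P/3P$.
\end{proof}

\subsection{Reduction to a closed form}

Let $\Rh$ and $\Oh$ be the completions of $\sR$ and $\sO$ at the kernel of the augmentation modulo $p$. They are power series rings in $r$ variables over $\Z_p$. We have $\Oh=\sO\otimes_\sR\Rh$, and so $\Oh^W=\Rh$ by flatness. For $m$ large, $F$ contains a regular element of $p$-power order, and hence $I\Rh$ is a proper ideal.

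\begin{lemma}\label{lem:reduce}
If $\sA\otimes\Z_{(p)}$ is a Jacobi ring, then there is a closed $1$-form $\eta=\sum_i\tilde f_i\,d\sm_i$ whose coefficients $\tilde f_i\in\Rh$ generate $I\Rh$.
\end{lemma}

\begin{proof}
By completion, $\widehat\sA=\Rh/I\Rh$ is the quotient of some $\Z_p[[z_1,\dots,z_n]]$ by the coefficients of a closed form $\sum\eta_i\,dz_i$. The matrix $[\partial_j\eta_i]$ is symmetric. Modulo the maximal ideal it therefore has an invertible principal submatrix whose size is its rank. Say that this submatrix has indices $i>e$.

The equations $\eta_i=0$ for $i>e$ define a smooth formal subscheme with coordinates $z_1,\dots,z_e$. Restricting the form to it, we present $\widehat\sA$ by a closed form $\eta'$ in $e$ variables, where $e$ is the embedding dimension of $\widehat\sA$ over $\Z_p$. We can choose coordinates $z_1,\dots,z_e,w_1,\dots,w_{r-e}$ on $\Rh$ such that the $z_i$ lift the given elements of $\widehat\sA$ and the $w_j$ map to zero. Then $\eta=\eta'+\sum w_j\,dw_j$ has the required properties.
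\end{proof}

Suppose that such a form $\eta$ exists. We regard it as a closed, $W$-invariant element of $\Oh\otimes P$. By Proposition~\ref{prop:local}, the $\tilde f_i$ are obtained from the $f_i$ by an invertible matrix over $\Rh$.

\subsection{Measures and the Cartier operator}

Put $P_p=P\otimes\Z_p$ and $M_p=M\otimes\Z_p$. We identify $\Oh$ with the ring of $\Z_p$-valued measures on $P_p$, so that $e^\lambda$ is the Dirac mass at $\lambda$. The augmentation $\varepsilon$ is the total mass, and $D_\beta$ multiplies a measure by the function $\la\lambda,\beta\ra$. Let $J_n$ be the ideal generated by the elements $e^{p^n\nu\beta}-1$. It consists of the measures which vanish on every coset of $p^nM_p$, and $J\Oh=J_m$.

A $1$-form $\theta$ is a $P_p$-valued measure, and it is closed exactly when $\lambda\wedge\theta=0$. In that case there is a unique scalar measure $\sigma$ on the set $P_p\setminus pP_p$ of primitive vectors such that
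\begin{equation}\label{eq:sigma}
\theta=\lambda\,\sigma\qquad\text{on }P_p\setminus pP_p .
\end{equation}
For a measure $\theta$, define $\sC\theta$ by $(\sC\theta)(X)=\theta(pX)$. On $1$-forms this is a lift of the Cartier operator. It commutes with $W$. It also preserves closed forms over $\Z_p$, since measures have no $p$-torsion. Applying \eqref{eq:sigma} to $\sC^j\eta$, we obtain for every primitive $\gamma$ and every compact open $X$
\begin{equation}\label{eq:cone}
X\subset p^j(\gamma+pP_p)\quad\Longrightarrow\quad\eta(X)\in\Fp\,\gamma\pmod p .
\end{equation}

Put $\Ob=\Oh/p$, with maximal ideal $\mf m$. We use the same letters for the images of $J_n$ and $\eta$ modulo $p$. Over $\Ob$ we have $\sC(a^p\theta)=a\,\sC\theta$.

\subsection{The walls}

The form $\eta$ vanishes only at the regular points of $F$, so it need not lie in $J_m\otimes P$. The next two lemmas control the difference. For a positive root $\alpha$ put
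\[
\delta_\alpha=1-e^{-\alpha},\qquad a_\alpha=\prod_{\alpha'>0,\ \alpha'\neq\alpha}\delta_{\alpha'}^{\,p^2}.
\]
Let $\mf a\subset\Ob$ be the ideal generated by the $a_\alpha$. It is $W$-stable and does not depend on $N$. Every prime containing $\mf a$ contains $\delta_\alpha$ and $\delta_{\alpha'}$ for two distinct positive roots. In particular $\mf a$ has height at least two.

\begin{lemma}\label{lem:walls}
If $m\geq2$, then $\mf a\,\eta\subset J_m\otimes P$ modulo $p$.
\end{lemma}

\begin{proof}
Put $\theta=a_\alpha\eta\in\Oh\otimes P$. Since $\delta\tilde f_i\in J_m$, we have $\delta_\alpha\theta\in J_m\otimes P$. The function $D_{\alpha^\vee}\sm_i$ is anti-invariant under $s_\alpha$, hence divisible by $\delta_\alpha$. So we also have $\la\theta,\alpha^\vee\ra\in J_m$.

Now work modulo the ideal $(J_m,p^2)$, which is stable under all $D_\beta$. The form $\theta$ is closed modulo $p^2$. Differentiating $\delta_\alpha\theta\equiv0$ gives $\alpha\wedge\theta\equiv0$, and contracting with $\alpha^\vee$ gives $2\theta\equiv0$. As $\Oh/J_m$ is free over $\Z_p$, it follows that $\theta\equiv0$ modulo $(J_m,p)$.
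\end{proof}

\begin{lemma}\label{lem:depth}
There is an integer $j_0$, depending only on $G$ and $p$, such that $\sC^j\eta\in J_{m-j}\otimes P$ modulo $p$ for $j_0\leq j\leq m$.
\end{lemma}

\begin{proof}
Let $b(\lambda)\in P/pP$ be the reduction of $\eta(\lambda+p^mM_p)$. We must show that $b$ vanishes on $p^{j_0}P$. Fix $\beta$ in a basis of $Q^\vee$. In the rational span of each pair of distinct positive roots, choose a primitive vector of $P$ annihilated by $\beta$. Call these vectors $\gamma_1,\dots,\gamma_L$.

A multiple of $\gamma_i$ lies in the lattice spanned by the corresponding pair $\alpha,\alpha'$. So a power of $e^{\gamma_i}-1$ lies in $(\delta_\alpha,\delta_{\alpha'})\subset\Ob$, and $\prod_i(e^{\gamma_i}-1)$ lies in the radical of $\mf a$. Hence there is $c\geq0$ such that
\[
\prod_{i=1}^L\bigl(1-e^{-p^{c+i}\gamma_i}\bigr)\in\mf a .
\]
By Lemma~\ref{lem:walls}, for every $\lambda\in P$ we have
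\[
\sum_{X\subset\{1,\dots,L\}}(-1)^{|X|}\,b\Bigl(\lambda+\sum_{i\in X}p^{c+i}\gamma_i\Bigr)=0 .
\]
Take $j_0>c+L$, $m\geq j_0$ and $\lambda\in p^{j_0}P$. If $X$ has least element $i$, the corresponding coset of $p^mM_p$ is contained in $p^{c+i}(\gamma_i+pP_p)$. By \eqref{eq:cone}, that term is a multiple of $\gamma_i$, and is annihilated by $\beta$. Only the term $X=\emptyset$ remains, so $\la b(\lambda),\beta\ra=0$. It suffices to take $j_0$ large enough for every $\beta$ in the basis.
\end{proof}

\subsection{Linear parts}

In this subsection we work modulo $p$. The ideal $J_n$ is generated by a regular sequence, and $\beta\mapsto e^{p^n\nu\beta}-1$ gives a $W$-equivariant isomorphism $Q^\vee\otimes\Ob/J_n\cong J_n/J_n^2$. Put
\[
\cE=Q^\vee\otimes P/pP=\End(P/pP).
\]
A form $\theta\in J_n\otimes P$ then has a \emph{linear part} $[\theta]\in\cE\otimes\Ob/J_n$. We view an element of $\cE\otimes\Ob$ as a $Q^\vee$-valued $1$-form, so it makes sense to say that it is closed.

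For $n\geq1$ the generators of $J_n$ are the $p$th powers of those of $J_{n-1}$. This has two consequences. First, $\sC\theta\in J_{n-1}\otimes P$ and $[\sC\theta]=\sC[\theta]$. Second, if $\theta$ is closed, then $[\theta]$ is closed modulo $J_n$.

Let $\mf n$ be the ideal generated by all $e^{p\lambda}-1$. Then $\Ob/\mf n=\Fp[P/pP]$, and $J_n\subset\mf n$ for $n\geq1$.

\begin{lemma}\label{lem:step}
If $g\in\cE\otimes\Ob$ is $W$-invariant and closed modulo $\mf n$, then $\varepsilon(g)=\varepsilon(\sC g)$, and this element of $\cE$ is a scalar.
\end{lemma}

\begin{proof}
Modulo $\mf n$, the element $g$ is a function $\kappa\mapsto g(\kappa)\in\cE$ on $P/pP$, and $\varepsilon(\sC g)=g(0)$. Since $g$ is closed, for $\kappa\neq0$ we have $g(\kappa)=\varphi(\kappa)\otimes\kappa$ with a unique $\varphi(\kappa)\in Q^\vee/pQ^\vee$. The map $\varphi$ is $W$-equivariant. Thus
\[
\varepsilon(g)-\varepsilon(\sC g)=\sum_{\kappa\neq0}\varphi(\kappa)\otimes\kappa
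\]
factors equivariantly through the permutation module on the nonzero vectors of $P/pP$. By Lemma~\ref{lem:perm} it is a scalar, and that scalar is zero. The endomorphism $\varepsilon(g)$ is equivariant, so it too is a scalar.
\end{proof}

\begin{proposition}\label{prop:constant}
For $m$ large, $\varepsilon[\sC^m\eta]$ is a nonzero scalar.
\end{proposition}

\begin{proof}
Write $x\approx x'$ if $x-x'$ has entries in $\mf m^{s(m)}$, for some function $s(m)\to\infty$ depending only on $G$ and $p$. This relation is preserved by $W$, by the $D_\beta$ and by $\sC$. We may also cancel from it a fixed nonzero element of $\Ob$. Since $J_n\subset\mf m^{p^n}$, linear parts are well defined up to $\approx$ for $n\geq m-j_0$.

We first construct a substitute $g$ for the linear part of $\eta$. Fix a regular sequence $a_1,a_2$ in $\mf a$. By Lemma~\ref{lem:walls} the linear parts $[a_i\eta]$ are defined. Choose representatives $u_i\in\cE\otimes\Ob$ for them, so that $a_2u_1-a_1u_2\approx0$. By the Artin--Rees lemma,
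\[
a_2u_1-a_1u_2=a_2u_1'-a_1u_2'\qquad\text{for some }u_1',u_2'\approx0 .
\]
Hence $u_1-u_1'=a_1g$ for some $g\in\cE\otimes\Ob$. For any fixed $a\in\mf a$ we have $a_1[a\eta]=a[a_1\eta]$, and therefore
\begin{equation}\label{eq:g}
[a\eta]\approx ag .
\end{equation}
Applying $w\in W$ to \eqref{eq:g} shows that $wg\approx g$.

Next we show that $\varepsilon(g)$ is invertible. By \eqref{eq:fv}, the class of $\delta f_i$ in $J_m/J_m^2$ is $(N/p^m)\,\delta v_i$. The vectors $\delta v_i$ have determinant $\pm\delta^{r-1}$, and the forms $d\sm_i$ have determinant $\pm\delta$. The $\tilde f_i$ differ from the $f_i$ by an invertible matrix, so $\det[\delta\eta]$ is a unit times $\delta^r$. On the other hand $a_1[\delta\eta]=\delta[a_1\eta]$, so $[\delta\eta]\approx\delta g$. Taking determinants and cancelling $\delta^r$, we find that $\det g$ is a unit for $m$ large.

Now fix a nonzero $p$th power $a\in\mf a$, and let $j\leq j_0$. The form $a\,\sC^j\eta=\sC^j(a^{p^j}\eta)$ is closed and lies in $J_{m-j}\otimes P$. By \eqref{eq:g},
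\[
[a\,\sC^j\eta]\approx a\,\sC^jg .
\]
Thus $\sC^jg$ is closed up to $\approx$. For $m$ large it is therefore closed and $W$-invariant modulo $\mf n$. Moreover $\sC^{j_0}g\approx[\sC^{j_0}\eta]$, where the right side is defined by Lemma~\ref{lem:depth}. Repeated use of Lemma~\ref{lem:step} gives
\[
\varepsilon(g)=\varepsilon(\sC g)=\dots=\varepsilon(\sC^{j_0}g)=\varepsilon[\sC^{j_0}\eta].
\]
For $j_0\leq j<m$ the linear part $[\sC^j\eta]$ is closed and $W$-invariant modulo $J_{m-j}\subset\mf n$. So Lemma~\ref{lem:step} also gives $\varepsilon[\sC^j\eta]=\varepsilon[\sC^{j+1}\eta]$. We conclude that $\varepsilon[\sC^m\eta]=\varepsilon(g)$, which is a nonzero scalar.
\end{proof}

\subsection{Proof of Theorem \ref{thm:obstruction}}\label{ss:pf-obstruction}

Suppose that $m$ is large and that $\sA\otimes\Z_{(p)}$ is a Jacobi ring. Take $\eta$ as in Lemma~\ref{lem:reduce}, and put $\theta=\sC^m\eta$. This is a closed, $W$-invariant form over $\Z_p$. We compute its first moment $\int\lambda\otimes\theta\in P_p\otimes P_p$ modulo $p$ in two ways.

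By Lemma~\ref{lem:depth} we can write $\theta\equiv\sum_i(e^{\nu\beta_i}-1)\theta_i$ modulo $p$, where the $\beta_i$ now form a basis of $Q^\vee$. By Proposition~\ref{prop:constant}, $\sum_i\beta_i\otimes\varepsilon(\theta_i)$ is a nonzero scalar $c\in\Fp$. Hence
\[
\int\lambda\otimes\theta\equiv\sum_i\nu\beta_i\otimes\varepsilon(\theta_i)=c\,\sB\pmod p .
\]
This is nonzero, because there are two long roots whose coroots pair to $-1$ under $\sB$.

On the other hand, only primitive vectors contribute to the moment modulo $p$. By \eqref{eq:sigma},
\[
\int\lambda\otimes\theta\equiv\int(\lambda\otimes\lambda)\,\sigma\pmod p
\]
for a $W$-invariant measure $\sigma$, that is, for an element $\sigma\in\Rh$. On $\sR$ the right side takes values in $d_G\Z\,\sB$, by the definition of the Dynkin index. By continuity it takes values in $d_G\Z_p\,\sB$ on $\Rh$. Since $p\mid d_G$, the moment vanishes modulo $p$. This contradiction proves Theorem~\ref{thm:obstruction}, and with it Theorem~\ref{thm:main}.\qed

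\begin{remark}
For $G_2$ and $p=2$, the module $P/2P$ is a direct summand of the permutation module on its three nonzero vectors. So Lemma~\ref{lem:perm}(ii) fails, and the argument gives no obstruction in this case.
\end{remark}

\end{document}
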